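\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sort}{sort}
\newcommand{\Rect}{\mathrm{R}}

\begin{document}
\title{A Short Proof that Web Rotation is Promotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Patrias's theorem that rotating an irreducible $A_2$-web, with any coloring of its boundary, promotes its generalized oscillating tableau. Because shortest paths in a disk must cross, rotation can only raise the steps of the tableau in dominance order. A counting argument shows that a bijection with this property must be promotion.
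\end{abstract}

\maketitle

\section{Introduction}

A \textit{generalized partition} is a weakly decreasing vector of integers. A \textit{generalized oscillating tableau} is a sequence of generalized partitions that starts at the zero vector and changes one coordinate by $\pm1$ at each step. Standard Young tableaux are the sequences in which every change is $+1$, and R.~Patrias \cite{Pat} extended their classical promotion to an operation $p$ on all generalized oscillating tableaux.

The \textit{irreducible $A_2$-webs} of G.~Kuperberg \cite{Kup} are planar graphs that index a basis of $\mathrm{sl}(3)$-invariant tensors. A bijection of M.~Khovanov and Kuperberg \cite{KK} encodes a web $D$ with a chosen leftmost boundary vertex as a generalized oscillating tableau $T(D)$ with three parts. Write $\rho(D)$ for the counterclockwise rotation of $D$ by one vertex. We give a new proof of the following result.

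\begin{theorem}[{\cite[Theorem 1.1]{Pat}}]\label{thm:main}
Every irreducible $A_2$-web $D$ with a chosen leftmost vertex satisfies
\[T(\rho(D))=p(T(D)).\]
\end{theorem}

The case in which all boundary vertices have one color is due to T.K.~Petersen, P.~Pylyavskyy, and B.~Rhoades \cite{PPR}. They cut the web along two zigzag paths, determine how the depths of faces change in each of the three pieces, and match the ends of the cuts with the entries that change rows under promotion. J.~Tymoczko \cite{Tym} found a shorter proof of this case after rebuilding the bijection from $\mathsf{m}$-diagrams. Webs with both colors on the boundary were treated by H.M.~Russell \cite{Rus}, in terms of semistandard tableaux, and by Patrias. Both reduce to the one-color case by attaching a fork to each boundary vertex of the other color. T.~Akhmejanov \cite{Akh} relates promotion to rotation through the geometry of the affine building.

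Our argument never locates the entries that change rows. We prove only an inequality: each shape of $T(\rho(D))$ dominates the corresponding shape of $p(T(D))$. Since $\rho$ and $p$ permute finite sets, the two sides have the same sum over all webs, and equality follows. All boundary colorings and all disconnected webs are handled at once. The one result we use without proof is that the Khovanov--Kuperberg construction, which defines $T(D)$, is a bijection.

Three known ingredients are reproved below. The sorting form of promotion (Lemma~\ref{lem:local}) is the local rule of M.~van Leeuwen \cite{vL}, developed for these tableaux by C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.P.~Swanson \cite[Section 3]{GPPSS}. The description of states by distances (Lemma~\ref{lem:depth}) comes from the minimal cut paths of \cite{KK} and is also central to \cite{PPR,Tym}. The crossing argument in Lemma~\ref{lem:raise} is the standard proof of the Monge property of planar distances; see, for example, \cite{FR}. To our knowledge, the characterization of promotion in Proposition~\ref{prop:unique} and its combination with the Monge property are new.

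Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:promotion} we characterize promotion, and in Section~\ref{sec:rotation} we check that rotation fits the characterization. Section~\ref{sec:future} comments on $\mathrm{sl}(n)$ webs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tableaux and promotion}
Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb{Z}^n$, and call two vectors \textit{adjacent} if they differ by some $\pm e_i$. A generalized oscillating tableau of length $k$ with $n$ parts is then a sequence $T=(\lambda^0=0,\lambda^1,\ldots,\lambda^k)$ of generalized partitions in $\mathbb{Z}^n$ whose consecutive terms are adjacent. The differences $\lambda^s-\lambda^{s-1}$ are its \textit{steps}. Let $\Rect(k,n)$ be the finite set of such tableaux for which $\lambda^k=(m,\ldots,m)$ for some $m\in\mathbb{Z}$.

\begin{definition}[{\cite[Section 4.2]{Pat}}]\label{def:promotion}
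The \textit{promotion} $p(T)=(\mu^0,\ldots,\mu^k)$ has $\mu^0=0$ and $\mu^k=\lambda^k$. For $s=1,\ldots,k-1$ in turn, write
\[\lambda^s-\mu^{s-1}=\epsilon e_i,\qquad \lambda^{s+1}-\lambda^s=\eta e_j,\qquad \epsilon,\eta\in\{1,-1\}.\]
\begin{enumerate}
\item[(i)] If $\mu^{s-1}+\eta e_j$ is weakly decreasing, then it is $\mu^s$.
\item[(ii)] If it is not and $\eta=\epsilon$, then $\mu^s=\lambda^s$.
\item[(iii)] If it is not and $\eta=-\epsilon$, then $\mu^s=\mu^{s-1}+\eta e_{j-\eta t}$ for the least $t>0$ that makes this vector weakly decreasing.
\end{enumerate}
\end{definition}

The signs $\epsilon=1$ and $\epsilon=-1$ give Patrias's rules (OP1) and (OP2). Parts (a) and (c) of those rules are (i), part (b) is (ii), and part (d) is (iii).

\subsection{Webs}
An \textit{irreducible $A_2$-web}, or simply a \textit{web}, is a simple graph embedded in a disk and properly colored black and white, with univalent boundary vertices, trivalent interior vertices, and no internal face with fewer than six sides. Webs are taken up to isotopy and always come with a chosen leftmost boundary vertex $v_1$. The boundary vertices are $v_1,\ldots,v_k$ in clockwise order. The rotation $\rho(D)$ is the same graph as $D$ with $v_2$ chosen as leftmost.

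Let $F_s$ be the face containing the boundary arc from $v_s$ to $v_{s+1}$. Indices are read modulo $k$, so $F_0=F_k$, and these faces need not be distinct. For any faces $F$ and $G$, let $d(F,G)$ be their distance in the dual graph, that is, the least number of edges crossed in traveling from $F$ to $G$ inside the disk.

\subsection{Bijection between strings and webs}
A \textit{string} is a sequence of \textit{states} $w_1,\ldots,w_k\in\{1,0,\bar1\}$, where $\bar1=-1$, each colored black or white. Each colored state stands for a step in $\mathbb{Z}^3$:
\begin{equation}\label{eq:steps}
\begin{array}{c|rrr}
 & 1 & 0 & \bar1\\ \hline
\text{black} & e_1 & e_2 & e_3\\
\text{white} & -e_3 & -e_2 & -e_1
\end{array}
\end{equation}
A string is \textit{dominant} if it lists the steps of a tableau in $\Rect(k,3)$.

To grow a web from a string, hang one strand from each of $k$ colored points on a horizontal line. Then repeatedly join two neighboring strands by a piece from Figure~\ref{fig:pieces}, replacing their states by the states of the strands that leave the piece. The \textit{growth rules} are as follows.
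\begin{equation}\label{eq:rules}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
 & \text{left state }1 & \text{left state }0\\ \hline
\text{Y (equal colors)} & 10\to1,\quad 1\bar1\to0 & 0\bar1\to\bar1\\
\text{H (different colors)} & 10\to01 & 00\to\bar11,\quad 0\bar1\to\bar10\\
\text{cup (different colors)} & 1\bar1\to\emptyset &
\end{array}
\end{equation}
The strand leaving a Y has the opposite color to those entering it, and an H exchanges the two colors.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw[gray] (-1.2,0)--(1.2,0);
\draw[thick] (-.8,0)--(0,-1)--(.8,0) (0,-1)--(0,-1.7);
\node at (0,-.35) {$F_s$};
\begin{scope}[xshift=4cm]
\draw[gray] (-1.2,0)--(1.2,0);
\draw[thick] (-.8,0)--(-.5,-.85)--(-.8,-1.7) (.8,0)--(.5,-.85)--(.8,-1.7) (-.5,-.85)--(.5,-.85);
\node at (0,-.35) {$F_s$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[gray] (-1.2,0)--(1.2,0);
\draw[thick] (-.8,0) arc (180:360:.8);
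\node at (0,-.35) {$F_s$};
\end{scope}
\end{tikzpicture}
\caption{A Y, an H, and a cup attached at positions $s$ and $s+1$.}
\label{fig:pieces}
\end{figure}

\begin{theorem}[{\cite[Lemmas 1--3 and Proposition 1]{KK}}]\label{thm:KK}
The growth rules reduce every dominant string to the empty string, and they produce a web that does not depend on the order in which they are applied. This defines a bijection from dominant strings of length $k$ to webs with $k$ boundary vertices.
\end{theorem}

If $D$ grows from the dominant string $w_1\cdots w_k$, we call $w_s$ the \textit{state of $v_s$ in $D$}, and we let $T(D)\in\Rect(k,3)$ be the tableau with the corresponding steps.

\begin{remark}
Our states are those of \cite{KK}. In \cite{PPR,Pat} the names $1$ and $\bar1$ are exchanged on white strands. The rules, the steps, and the tableau $T(D)$ are otherwise the same.
\end{remark}

\section{Oscillating tableaux and promotion}\label{sec:promotion}

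Put $\alpha_i=e_i-e_{i+1}$. In \textit{dominance order}, $y\succeq x$ means that $y-x$ is a nonnegative integer combination of $\alpha_1,\ldots,\alpha_{n-1}$. Let $\sort(x)$ denote the weakly decreasing rearrangement of $x$.

\begin{lemma}\label{lem:sort}
Suppose $x\in\mathbb{Z}^n$ is adjacent to the generalized partitions $\kappa$ and $\tau$.
\begin{itemize}
\item[(a)] Some permutation of the coordinates sorts $x$ and fixes both $\kappa$ and $\tau$.
\item[(b)] If $y$ is a generalized partition and $y\succeq x$, then $y\succeq\sort(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $x_r<x_{r+1}$. Adjacency forces $x_{r+1}=x_r+1$, $\kappa_r=\kappa_{r+1}$, and $\tau_r=\tau_{r+1}$. Swapping coordinates $r$ and $r+1$ therefore fixes $\kappa$ and $\tau$ and sends $x$ to $x+\alpha_r$, which is again adjacent to both. In (b), write $y=x+\sum c_i\alpha_i$ with integers $c_i\geq0$, and set $c_0=c_n=0$. Then
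\[0\leq y_r-y_{r+1}=-1+2c_r-c_{r-1}-c_{r+1},\]
so $c_r\geq1$ and $y\succeq x+\alpha_r$. Repeating such swaps until $x$ is sorted proves both parts.
\end{proof}

\begin{lemma}\label{lem:local}
Promotion permutes $\Rect(k,n)$, and Definition~\ref{def:promotion} amounts to
\[\mu^s=\sort(\mu^{s-1}+\lambda^{s+1}-\lambda^s)\qquad(1\leq s<k).\]
\end{lemma}

\begin{proof}
Let $x=\mu^{s-1}+\lambda^{s+1}-\lambda^s$, so that $x=\mu^{s-1}+\eta e_j=\lambda^{s+1}-\epsilon e_i$. The formula is clear in case (i). Otherwise parts $j$ and $j-\eta$ of $\mu^{s-1}$ are equal, and sorting $x$ moves the change $\eta$ in direction $-\eta$ to the end of this block of equal parts. That is the prescription in case (iii). In case (ii), the vector $\lambda^{s+1}=x+\eta e_i$ can be weakly decreasing only if $i=j-\eta$. Then $\lambda^s$ is a rearrangement of $x$, so it equals $\sort(x)$.

By Lemma~\ref{lem:sort}(a), $\mu^s=\sigma x$ for a permutation $\sigma$ fixing $\mu^{s-1}$ and $\lambda^{s+1}$. Hence $\mu^s$ is adjacent to both, so the recursion is well defined and $p$ maps $\Rect(k,n)$ to itself. Moreover $\mu^s=\mu^{s-1}+\lambda^{s+1}-\sigma\lambda^s$, which gives
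\[\lambda^s=\sort(\mu^{s-1}+\lambda^{s+1}-\mu^s).\]
Working down from $\lambda^k=\mu^k$, we recover $T$ from $p(T)$. Thus $p$ is injective.
\end{proof}

We can now recognize promotion from inequalities alone.

\begin{proposition}\label{prop:unique}
Let $q$ be a permutation of $\Rect(k,n)$. Suppose that for every $T=(\lambda^0,\ldots,\lambda^k)$, the tableau $q(T)=(\nu^0,\ldots,\nu^k)$ satisfies $\nu^k=\lambda^k$ and
\begin{equation}\label{eq:raise}
\nu^s-\nu^{s-1}\succeq\lambda^{s+1}-\lambda^s\qquad(1\leq s<k).
\end{equation}
Then $q=p$.
\end{proposition}

\begin{proof}
Let $p(T)=(\mu^0,\ldots,\mu^k)$. We claim that $\nu^s\succeq\mu^s$ for all $s$. Equality holds for $s=0$ and $s=k$. For $1\leq s<k$, condition \eqref{eq:raise} and induction give
\[\nu^s\succeq\nu^{s-1}+\lambda^{s+1}-\lambda^s\succeq\mu^{s-1}+\lambda^{s+1}-\lambda^s.\]
The last vector is adjacent to $\mu^{s-1}$ and $\lambda^{s+1}$, and it sorts to $\mu^s$ by Lemma~\ref{lem:local}. The claim now follows from Lemma~\ref{lem:sort}(b).

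Fix $s$ and let $T$ vary. Both $q(T)$ and $p(T)$ run through the finite set $\Rect(k,n)$ exactly once, so
\[\sum_{T\in\Rect(k,n)}(\nu^s-\mu^s)=0.\]
Each summand is a nonnegative combination of the linearly independent vectors $\alpha_i$. Hence each summand is zero.
\end{proof}

\section{Rotation corresponds to promotion}\label{sec:rotation}

We first read the states of a web from distances between its faces.

\begin{lemma}\label{lem:depth}
If the growth rules reduce a string $w_1\cdots w_k$ to the empty string and produce the diagram $D$, then $d(F_0,F_t)=w_1+\cdots+w_t$ for $0\leq t\leq k$.
\end{lemma}

\begin{proof}
We induct on the number of rules applied, the empty diagram being trivial. Suppose the first rule replaces $w_sw_{s+1}$ by $u_1\cdots u_r$, where $0\leq r\leq2$, and let $D'$ be the diagram grown by the remaining rules. As Figure~\ref{fig:pieces} shows, the dual graph of $D$ is obtained from that of $D'$ by adding the single vertex $F_s$ and joining it to the consecutive boundary faces $F'_{s-1},\ldots,F'_{s-1+r}$ of $D'$. These faces are already within distance $2$ of each other, so no distance between old faces changes. Every rule in \eqref{eq:rules} preserves the sum of the states, so induction gives the formula for $t\neq s$.

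Let $c=w_1+\cdots+w_{s-1}$. By induction, the distances from $F_0$ to the neighbors of $F_s$ are $c+u_1+\cdots+u_i$ for $0\leq i\leq r$. The least of these is $c$ for the rules with $w_s=1$, and it is $c-1$ for the rules with $w_s=0$. In both cases $d(F_0,F_s)=c+w_s$.
\end{proof}

\begin{lemma}\label{lem:raise}
For $1\leq s<k$, the state of the vertex $v_{s+1}$ in $\rho(D)$ is at least its state in $D$.
\end{lemma}

\begin{proof}
Rotation replaces the base face $F_0$ by $F_1$. By Lemma~\ref{lem:depth}, applied to $\rho(D)$ and to $D$, we must show that
\begin{equation}\label{eq:monge}
d(F_1,F_{s+1})-d(F_1,F_s)\geq d(F_0,F_{s+1})-d(F_0,F_s).
\end{equation}
Take shortest paths in the dual graph from $F_0$ to $F_s$ and from $F_1$ to $F_{s+1}$. They pass through a common face. Indeed, they share an endpoint if $s=1$ or $s=k-1$, and otherwise they join two pairs of boundary arcs that alternate around the disk. Exchanging their tails at a common face gives walks from $F_0$ to $F_{s+1}$ and from $F_1$ to $F_s$ with the same total length. Therefore
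\[d(F_0,F_s)+d(F_1,F_{s+1})\geq d(F_0,F_{s+1})+d(F_1,F_s),\]
which is \eqref{eq:monge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rotation permutes the webs with $k$ boundary vertices, so by Theorem~\ref{thm:KK} the rule $q(T(D))=T(\rho(D))$ defines a permutation $q$ of $\Rect(k,3)$. Both $T(D)$ and $T(\rho(D))$ end at $(m,m,m)$, where $3m$ is the number of black boundary vertices minus the number of white ones.

The two sides of \eqref{eq:raise} are the steps assigned to the same vertex $v_{s+1}$ in $\rho(D)$ and in $D$, so they lie in the same row of \eqref{eq:steps}. Within a row, a larger state means a larger step, since $e_1\succeq e_2\succeq e_3$ and $-e_3\succeq-e_2\succeq-e_1$. Thus Lemma~\ref{lem:raise} gives \eqref{eq:raise}, and $q=p$ by Proposition~\ref{prop:unique}.
\end{proof}

\begin{figure}[ht]
\centering
\newcommand{\hexweb}{%
\draw[gray] (0,0) circle (1.6);
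\foreach \a in {0,60,...,300} {\draw[thick] (\a:1.6)--(\a:.75)--({\a+60}:.75);}
\foreach \a in {60,180,300} {\draw[fill=black] (\a:1.6) circle (2.2pt); \draw[fill=white] (\a:.75) circle (2.2pt);}
\foreach \a in {0,120,240} {\draw[fill=white] (\a:1.6) circle (2.2pt); \draw[fill=black] (\a:.75) circle (2.2pt);}
\foreach \a/\n in {180/1,120/2,60/3,0/4,300/5,240/6} {\node at (\a:1.97) {$v_{\n}$};}
\node at (0,0) {$1$};}
\begin{tikzpicture}[scale=.9]
\hexweb
\foreach \a/\n in {210/0,150/1,90/2,30/2,330/2,270/1} {\node at (\a:1.15) {$\n$};}
\begin{scope}[xshift=6cm]
\hexweb
\foreach \a/\n in {210/1,150/0,90/1,30/2,330/2,270/2} {\node at (\a:1.15) {$\n$};}
\end{scope}
\end{tikzpicture}
\caption{Distances from $F_0$ (left) and from $F_1$ (right).}
\label{fig:hexagon}
\end{figure}

\begin{example}
For the web $D$ in Figure~\ref{fig:hexagon}, rotation changes the states of $v_2,\ldots,v_6$ from $1,0,0,\bar1,\bar1$ to $1,1,0,0,\bar1$. Writing vectors without commas, we have
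\begin{align*}
T(D)&=(000,\ 100,\ 10\bar1,\ 11\bar1,\ 10\bar1,\ 100,\ 000),\\
T(\rho(D))=p(T(D))&=(000,\ 00\bar1,\ 10\bar1,\ 1\bar1\bar1,\ 10\bar1,\ 00\bar1,\ 000).
\end{align*}
The states rise at $v_3$ and $v_5$. These correspond to the two places where promotion has to sort, namely $\mu^2=\sort(01\bar1)$ and $\mu^4=\sort(1\bar10)$.
\end{example}

\section{Future directions}\label{sec:future}

Patrias \cite[Section 6.2]{Pat} conjectures that suitable $\mathrm{sl}(n)$ webs are in bijection with $\Rect(k,n)$, and that the bijection takes rotation to promotion. Since Proposition~\ref{prop:unique} holds for all $n$, the second statement is automatic for any bijection that is read from distances in the following sense.

Suppose a rotation-closed family of graphs embedded in the disk is in bijection with $\Rect(k,n)$, with black boundary vertices giving steps $e_i$ and white ones giving steps $-e_i$. For $1\leq r<n$, put $\omega_r(x)=x_1+\cdots+x_r-\frac rn(x_1+\cdots+x_n)$. Suppose also that for each $r$, crossing an edge in a given direction has a nonnegative cost, independent of the choice of leftmost vertex, such that $\omega_r(\lambda^s)$ is the least cost of traveling from $F_0$ to $F_s$. Exchanging tails respects the direction of travel, so \eqref{eq:monge} holds for each $r$. The two steps in \eqref{eq:raise} have the same coordinate sum, so these $n-1$ inequalities are exactly \eqref{eq:raise}. Hence rotation is promotion.

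We do not construct such families here. It would be interesting to know for which $n$ one can be chosen among the coherent webs of B.~Fontaine \cite{Fon}.

\end{document}
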